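\documentclass[11pt]{amsart}
\usepackage[margin=1.45in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\Image}{\mathsf{Im}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\gldim}{\mathsf{gl.dim}}
\DeclareMathOperator{\pdim}{\mathsf{pd}}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\HH}{\mathsf{H}}
\let\mod\relax
\DeclareMathOperator{\mod}{\mathsf{mod}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[Resolvents and $n$-abelian categories]{Resolvents and the functorial axioms of an $n$-abelian category}
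\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Gulisz's characterization of $n$-abelian categories by their finitely presented functors. The proof rests on one lemma about complexes of projective approximations, and it needs no stable categories or categories of morphisms. It also shows that the theorem is the sum of two independent one-sided statements. As an application, we recover the syzygy and spherical forms of the characterization, with one mapping cone taking the place of the double dual sequence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Jasso's $n$-abelian categories \cite{Jasso} axiomatize the $n$-cluster tilting subcategories of Iyama \cite{Iyama}. Their axioms are exactness conditions on sequences of representable functors, so one expects to recognize them in categories of finitely presented functors. Iyama and Jasso did this for dualizing $R$-varieties in \cite[Theorem 1.2]{IyamaJasso}. The general case is the main theorem of Gulisz's paper \cite[Theorem 3.6]{Gulisz}: an additive and idempotent complete category $\C$ is $n$-abelian exactly when $\mod \C$ and $\mod \C^{\op}$ are abelian of global dimension at most $n+1$ and, in both of them, the objects of projective dimension at most $1$ are $n$-torsion free. Klapproth gave a related characterization in \cite{Klapproth}, whose translation into torsion freeness goes through \cite[Proposition 3.4]{Gulisz}.

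In this paper, we deduce Gulisz's theorem from a single lemma. Jasso's axioms speak of morphisms and Gulisz's speak of modules, so a proof must deal with the fact that a module is presented by many morphisms. In \cite{Gulisz}, this is done by identifying $\mod \C$ with a quotient of the category of morphisms of $\C$ and applying Heller's theorem on isomorphisms in ideal quotients \cite[Theorem 2.2]{Heller}, which makes the transpose unique in the stable category. A criterion for torsion freeness is then established and applied once in each direction, see \cite[Propositions 3.4 and 3.5]{Gulisz}. We never compare two transposes. Instead, we observe that an $n$-cokernel of a morphism is a complex attached to the module it presents, called a ``resolvent''. One of Jasso's axioms bounds the length of this complex, another asks for its exactness, and both can be read off from any transpose. Morphism categories, ideal quotients, stable categories and Heller's theorem all drop out, as does one of the two hypotheses (A1) and (A1$^{\op}$) of \cite[Proposition 3.5]{Gulisz}.

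The simplification lies in this route, and the tools are classical. The term ``resolvent'' is taken from Enochs \cite{Enochs}, and the link between such complexes and torsion freeness goes back to Auslander and Bridger \cite[Theorem 2.17]{AuslanderBridger}. Two steps are shared with \cite[Propositions 3.2 and 3.4]{Gulisz}, namely, truncating a projective resolution and computing $\Ext$ by the Yoneda lemma. We assume only the Yoneda lemma and textbook facts on complexes and projective resolutions.

Section \ref{section.2} fixes the terminology. It includes a proof of the criterion for $\mod \C$ to be abelian, which is quoted from the literature in \cite{Gulisz}.

Section \ref{section.3} contains the lemma and the proof of Gulisz's theorem, which is Theorem \ref{theorem.main}.

Section \ref{section.4} is an application, and Theorem \ref{theorem.main} does not depend on it. There we use resolvents to obtain the alternative forms of the theorem given in \cite[Section 6]{Gulisz}, see Theorem \ref{theorem.second} and Corollary \ref{corollary.segments}.

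\section{Preliminaries}\label{section.2}

\subsection{Conventions}

We fix an integer $n \geqslant 1$ and an additive category $\C$ in which idempotents split. We do not require $\C$ to be skeletally small. A label with the superscript ``$\op$'' denotes the same condition imposed on $\C^{\op}$.

We use dimension shifting in the following form. In an abelian category with enough projectives, any projective presentation $P_{1} \to P_{0} \to G \to 0$ extends to a projective resolution, and one can arrange that $P_{i} = 0$ for $i > n+1$ if and only if $\pdim G \leqslant n+1$.

\subsection{Functor categories}

A \textit{$\C$-module} is an additive functor from $\C^{\op}$ to abelian groups. Kernels, cokernels, images, cohomology and exactness of modules are always meant componentwise. By the Yoneda lemma, we may identify $X \in \C$ with the module $\C(-,X)$, and then $\Hom(X,F) = F(X)$ for every module $F$. In particular, for a morphism $f$ in $\C$, the symbols $\Ker f$ and $\Coker f$ denote modules, and $f$ is a monomorphism in $\C$ precisely when $\Ker f = 0$.

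We say that a morphism $f$ in $\C$ \textit{presents} $F$ if $F \simeq \Coker f$, and we write $\mod \C$ for the category of modules that are presented by some morphism. For $F \in \mod \C$, the inequality $\pdim F \leqslant m$ means that there is an exact sequence $0 \to X_{m} \to \cdots \to X_{0} \to F \to 0$ with all $X_{i} \in \C$. As in \cite{Gulisz}, the category $\C$ is \textit{right coherent} when $\mod \C$ is abelian, \textit{left coherent} when $\mod \C^{\op}$ is abelian, and \textit{coherent} when both are. A \textit{weak kernel} of $f \in \C(X,Y)$ is a morphism $W \to X$ in $\C$ whose image is $\Ker f$.

The following criterion is due to Freyd \cite[Theorem 1.4]{Freyd}, see also \cite{Auslander}. We include the standard argument.

\begin{proposition}\label{proposition.coherent}
The category $\C$ is right coherent if and only if each of its morphisms has a weak kernel. In this case, exactness in $\mod \C$ is componentwise, $\mod \C$ has enough projectives, and these are the objects of $\C$, up to isomorphism.
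\end{proposition}

\begin{proof}
If $\mod \C$ is abelian, then its kernels are componentwise, since evaluation at $Z$ is $\Hom(Z,-)$. So $\Ker f$ is a quotient of an object of $\C$ for each $f$ in $\C$, which gives a weak kernel of $f$.

Suppose that weak kernels exist, and let $\alpha : F \to G$ be a morphism in $\mod \C$. Choose a surjection $\pi : Y \to F$ with $Y \in \C$, a morphism $g : U \to V$ presenting $G$, and a lift $a : Y \to V$ of $\alpha \pi$. Then $(a \ \ g) : Y \oplus U \to V$ presents $\Coker \alpha$. If $p : W \to Y$ is the first component of a weak kernel of $(a \ \ g)$, then $\Image p = a^{-1}(\Image g) = \Ker \alpha \pi$, so $\pi p$ maps $W$ onto $\Ker \alpha$. Thus, the kernel of any morphism in $\mod \C$ is a quotient of an object of $\C$. Applied to $\pi p : W \to F$, this shows that $\Ker \alpha \in \mod \C$. Being closed under componentwise kernels, cokernels and finite direct sums, $\mod \C$ is abelian.

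The objects of $\C$ are then projective by the Yoneda lemma, and every object of $\mod \C$ is a quotient of one of them. A projective is therefore a summand of an object of $\C$, and it lies in $\C$ because idempotents split.
\end{proof}

If $f \in \C(X,Y)$ presents $F$, then the \textit{transpose} of $F$ with respect to $f$ is
\[ \Tr(f) = \Coker \big( \C(f,-) : \C(Y,-) \to \C(X,-) \big). \]
By definition, every object of $\mod \C^{\op}$ is isomorphic to some $\Tr(f)$. For $\C$ left coherent and $k \geqslant 0$, the module $F$ is \textit{$k$-torsion free} if $\Ext^{i}(\Tr(f),\C(Z,-)) = 0$ for all $1 \leqslant i \leqslant k$ and $Z \in \C$. Lemma \ref{lemma.main} will show, in passing, that the choice of $f$ does not matter.

\subsection{Higher homological algebra}

Let $f \in \C(X,Y)$. A sequence $X_{n} \to \cdots \to X_{1} \to X$ in $\C$ is an \textit{$n$-kernel} of $f$ when
\[ 0 \to X_{n} \to \cdots \to X_{1} \to X \xrightarrow{f} Y \]
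is exact, and a sequence $Y \to Y_{1} \to \cdots \to Y_{n}$ in $\C$ is an \textit{$n$-cokernel} of $f$ when
\[ 0 \to \C(Y_{n},-) \to \cdots \to \C(Y_{1},-) \to \C(Y,-) \to \C(X,-) \]
is exact. According to \cite[Definition 3.1]{Jasso}, $\C$ is \textit{$n$-abelian} if the two conditions below and their duals (A1$^{\op}$) and (A2$^{\op}$) hold:
\begin{enumerate}
\item[(A1)] Each morphism in $\C$ admits an $n$-kernel.
\item[(A2)] If $Y \to Y_{1} \to \cdots \to Y_{n}$ is an $n$-cokernel of a monomorphism $X \to Y$ in $\C$, then $0 \to X \to Y \to Y_{1} \to \cdots \to Y_{n}$ is exact.
\end{enumerate}

\section{The functorial axioms}\label{section.3}

A \textit{resolvent} of a morphism $\alpha : Q^{-1} \to Q^{0}$ in $\mod \C$ is a complex
\[ Q : \quad Q^{-1} \xrightarrow{\alpha} Q^{0} \to Q^{1} \to Q^{2} \to \cdots \]
with $Q^{i} \in \C$ for $i \geqslant 1$, such that $\Hom(Q,Z)$ is exact at $\Hom(Q^{i},Z)$ for all $i \geqslant 0$ and $Z \in \C$. Thus, an $n$-cokernel of a morphism in $\C$ is just a resolvent with $Q^{i} = 0$ for $i > n$. A resolvent of a module $F$ is a resolvent of $0 \to F$.

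A morphism out of $Q^{0}$ that vanishes on $\Image \alpha$ is the same as a morphism out of $\Coker \alpha$. Therefore:
\begin{enumerate}
\item[($\ast$)] Replacing $Q^{-1} \to Q^{0}$ by $0 \to \Coker \alpha$ is a bijection from the resolvents of $\alpha$ to those of $\Coker \alpha$, and it preserves the cohomology $\HH^{i}(Q)$ for $i \geqslant 0$.
\end{enumerate}

Both the length and the cohomology of resolvents can be read off from a transpose.

\begin{lemma}\label{lemma.main}
Let $\C$ be left coherent, and let $f$ be a morphism in $\C$ presenting $F$.
\begin{enumerate}
\item[(a)] Both $f$ and $F$ have resolvents, and $f$ has an $n$-cokernel if and only if $\pdim \Tr(f) \leqslant n+1$.
\item[(b)] If $Q$ is any resolvent of $f$ or of $F$, then, for all $i \geqslant 1$ and $Z \in \C$,
\[ \HH^{i-1}(Q)(Z) \simeq \Ext^{i}(\Tr(f),\C(Z,-)). \]
\end{enumerate}
\end{lemma}

\begin{proof}
By ($\ast$), we only need to consider resolvents of $f$. The projectives of $\mod \C^{\op}$ are representable, by Proposition \ref{proposition.coherent}, so $Q \mapsto \C(Q,-)$ identifies the resolvents of $f$ with the projective resolutions of $\Tr(f)$ that start with $\C(f,-)$. Here, $\C(Q^{i-1},-)$ lies in degree $i$. Now (a) is dimension shifting, and (b) is obtained by taking cohomology in the Yoneda isomorphism $\Hom(\C(Q,-),\C(Z,-)) \simeq \C(Z,Q) = Q(Z)$.
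\end{proof}

A resolvent of $F$ makes no reference to $f$, so the groups in (b) depend only on $F$, and so does torsion freeness. This is all we need for \cite[Theorem 3.6]{Gulisz}.

\begin{theorem}\label{theorem.main}
The category $\C$ is $n$-abelian if and only if the two conditions below and their duals \textup{(F1$^{\op}$)} and \textup{(F2$^{\op}$)} hold:
\begin{enumerate}
\item[(F1)] The category $\mod \C$ is abelian, with $\gldim (\mod \C) \leqslant n+1$.
\item[(F2)] If $F \in \mod \C$ and $\pdim F \leqslant 1$, then $F$ is $n$-torsion free.
\end{enumerate}
More precisely, \textup{(A1$^{\op}$)} is equivalent to \textup{(F1$^{\op}$)}, and under this condition alone, \textup{(A2)} is equivalent to \textup{(F2)}.
\end{theorem}

\begin{proof}
It is enough to prove the last sentence and apply it to $\C$ and to $\C^{\op}$.

Each of (A1$^{\op}$) and (F1$^{\op}$) makes $\C$ left coherent, the former by Proposition \ref{proposition.coherent} for $\C^{\op}$. As the modules $\Tr(f)$ exhaust $\mod \C^{\op}$, the two axioms are equivalent by Lemma \ref{lemma.main}(a).

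Assume that they hold. The modules $F$ with $\pdim F \leqslant 1$ are exactly those presented by monomorphisms $f : X \to Y$, and each such $f$ has an $n$-cokernel. For any $n$-cokernel $Q$ of $f$, Lemma \ref{lemma.main}(b) gives
\begin{align*}
& 0 \to X \to Y \to Q^{1} \to \cdots \to Q^{n} \text{ is exact} \\
& \qquad \iff \HH^{0}(Q) = \cdots = \HH^{n-1}(Q) = 0 \\
& \qquad \iff F \text{ is $n$-torsion free}.
\end{align*}
The first line, for all $f$ and $Q$, is (A2). The last line, for all $F$, is (F2).
\end{proof}

\section{Other forms of the second axioms}\label{section.4}

Throughout this section, $\C$ is coherent. A module $F \in \mod \C$ is a \textit{syzygy} if it embeds into a projective. For $m \geqslant 1$, it is \textit{$m$-spherical} if $\pdim F \leqslant m$ and $\Ext^{i}(F,Z) = 0$ for all $1 \leqslant i < m$ and $Z \in \C$.

Fix $1 \leqslant k \leqslant n$. In \cite[Theorems 6.3 and 6.10]{Gulisz}, the axiom (F2) is shown to be equivalent to each of the following, where $F$ ranges over $\mod \C$ and $m$ over $1, \ldots, n$.\footnote{We keep the labels of \cite{Gulisz}. The axiom (F2$_{a}$) there is (F2) with ``$1$-spherical'' written for ``$\pdim F \leqslant 1$''.}
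\begin{enumerate}
\item[(F2$_{b}$)] If $F$ is $m$-spherical, then $F$ is $(n+1-m)$-torsion free.
\item[(F2$_{c}$)] If $F$ is $m$-spherical, then $F$ is a syzygy.
\item[(F2$_{d_{k}}$)] If $F$ is $m$-spherical and $m \leqslant n+1-k$, then $F$ is $k$-torsion free.
\item[(F2$_{e}$)] If $\pdim F \leqslant m$, then $F$ is $(n+1-m)$-torsion free.
\item[(F2$_{f}$)] If $\pdim F \leqslant n$, then $F$ is a syzygy.
\item[(F2$_{g_{k}}$)] If $\pdim F \leqslant n+1-k$, then $F$ is $k$-torsion free.
\end{enumerate}

\subsection{Lowering the projective dimension}

The substantial step is to pass from projective dimension $1$ to higher projective dimensions. In \cite[Proposition 6.9]{Gulisz}, which follows \cite[Proposition 3.7]{IyamaJasso}, this relies on the double dual sequence of a transpose and on two further properties of that sequence, see \cite[Propositions 5.1 and 5.4]{Gulisz}. We embed each module into one of smaller projective dimension instead. Embeddings of this kind are familiar over noetherian rings, from the approximation theory of \cite{AuslanderBridger} and \cite{AuslanderBuchweitz}. The closest statement we know is Otake's \cite[Theorem 2.3]{Otake}, by which a module whose $d$th syzygy is $(d+1)$-torsion free embeds into a module of projective dimension at most $d$. The next result is a functorial counterpart of it.

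\begin{proposition}\label{proposition.cone}
Suppose that \textup{(F2)} holds, and let $1 \leqslant m \leqslant n$. Then each $F \in \mod \C$ with $\pdim F \leqslant m$ embeds into some $G \in \mod \C$ with $\pdim G \leqslant m-1$.
\end{proposition}

\begin{proof}
Truncating a projective resolution of $F$ gives a complex
\[ P : \quad K = P^{0} \to P^{1} \to \cdots \to P^{m-1}, \]
extended by zeros, with $\pdim K \leqslant 1$ and $P^{i} \in \C$ for $i \geqslant 1$, whose only cohomology is $F$ in degree $m-1$. (For $m = 1$, take $K = F$.) Let $Q$ be a resolvent of $K$. By (F2) and Lemma \ref{lemma.main}(b), $\HH^{i}(Q) = 0$ for $i \leqslant m-1$.

The identity $u^{0} = 1_{K}$ extends to a chain map $u : Q \to P$. Indeed, once $u^{i}$ is defined, the composite $Q^{i} \to P^{i} \to P^{i+1}$ vanishes on the image of $Q^{i-1}$ and ends in $\C$, so it factors through $Q^{i} \to Q^{i+1}$. Let $D$ be the cone of $u$, with $D^{i} = Q^{i+1} \oplus P^{i}$. The exact sequences
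\[ \HH^{i}(Q) \to \HH^{i}(P) \to \HH^{i}(D) \to \HH^{i+1}(Q) \]
show that $\HH^{i}(D) = 0$ for $i \leqslant m-2$, and that $F$ embeds into $\HH^{m-1}(D)$, hence into $G = \Coker(D^{m-2} \to D^{m-1})$. In particular,
\[ 0 \to D^{-1} \to D^{0} \to \cdots \to D^{m-1} \to G \to 0 \]
is exact. The morphism $D^{-1} \to D^{0}$ is a map $K \to Q^{1} \oplus K$ with second component $1_{K}$, so its cokernel is isomorphic to $Q^{1} \in \C$. Since $D^{i} \in \C$ for $i \geqslant 1$, we get $\pdim G \leqslant m-1$.
\end{proof}

\subsection{Moving along a resolvent}

The remaining implications come from the successive cokernels of one resolvent.

\begin{lemma}\label{lemma.shift}
Let $Q$ be a resolvent of $F \in \mod \C$, and put $F_{j} = \Coker(Q^{j-1} \to Q^{j})$ for $j \geqslant 0$.
\begin{enumerate}
\item[(a)] $F$ is a syzygy precisely when it is $1$-torsion free.
\item[(b)] If $F$ is $j$-torsion free and $F_{j}$ is $l$-torsion free, then $F$ is $(j+l)$-torsion free.
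\item[(c)] If $F$ is $j$-torsion free and $\pdim F \leqslant m$, then $\pdim F_{j} \leqslant m+j$. If, in addition, $m = 1$, then $F_{j}$ is $(j+1)$-spherical.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{lemma.main}(b) in all three items.

(a) We have $\HH^{0}(Q) = \Ker(F \to Q^{1})$, and every morphism from $F$ to a projective factors through $F \to Q^{1}$.

(b) By ($\ast$), the complex $0 \to F_{j} \to Q^{j+1} \to \cdots$ is a resolvent of $F_{j}$, with cohomology $\HH^{j+i}(Q)$ in degree $i \geqslant 0$.

(c) We may assume that $j \geqslant 1$. The sequence $0 \to F \to Q^{1} \to \cdots \to Q^{j} \to F_{j} \to 0$ is exact, and splicing it with a projective resolution of $F$ gives the bound. For $m = 1$, the resulting resolution $X \to Y \to Q^{1} \to \cdots \to Q^{j}$ of $F_{j}$ is the beginning of a resolvent of $X \to Y$, by ($\ast$). Hence $\Ext^{i}(F_{j},Z) = 0$ for $1 \leqslant i \leqslant j$ and $Z \in \C$.
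\end{proof}

\begin{theorem}\label{theorem.second}
For a coherent category $\C$, each of \textup{(F2$_{b}$)}, \textup{(F2$_{c}$)}, \textup{(F2$_{d_{k}}$)}, \textup{(F2$_{e}$)}, \textup{(F2$_{f}$)} and \textup{(F2$_{g_{k}}$)} is equivalent to \textup{(F2)}.
\end{theorem}

\begin{proof}
Applying Proposition \ref{proposition.cone} for $m = n, \ldots, 1$ shows that (F2) implies (F2$_{f}$).

Assume (F2$_{f}$), and let $\pdim F \leqslant m$. If $F$ is $j$-torsion free with $0 \leqslant j \leqslant n-m$, then Lemma \ref{lemma.shift} gives $\pdim F_{j} \leqslant n$, so $F_{j}$ is a syzygy and $F$ is $(j+1)$-torsion free. Induction from $j = 0$ yields (F2$_{e}$).

The axioms (F2$_{b}$) and (F2$_{g_{k}}$) are special cases of (F2$_{e}$), and either of them implies (F2$_{d_{k}}$) by definition.

Assume (F2$_{d_{k}}$), and let $\pdim F \leqslant 1$. If $F$ is $j$-torsion free with $0 \leqslant j \leqslant n-k$, then Lemma \ref{lemma.shift} shows that $F_{j}$ is $(j+1)$-spherical, so $F_{j}$ is $k$-torsion free and $F$ is $(j+k)$-torsion free, in particular $(j+1)$-torsion free. By induction, this applies to $j = n-k$, which yields (F2).

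Lastly, (F2$_{c}$) is (F2$_{d_{1}}$), by Lemma \ref{lemma.shift}(a).
\end{proof}

\subsection{Segments and pre-segments}

We close with the two intrinsic characterizations in \cite[Theorems 6.7 and 6.13]{Gulisz}. In the terminology of that paper, a sequence $X_{m} \to \cdots \to X_{0}$ in $\C$ is a \textit{pre-$m$-segment} if $0 \to X_{m} \to \cdots \to X_{0}$ is exact, and an \textit{$m$-segment} if $\C(X_{0},-) \to \cdots \to \C(X_{m},-)$ is exact as well.

\begin{corollary}\label{corollary.segments}
If $\C$ satisfies \textup{(A1)} and \textup{(A1$^{\op}$)}, then these conditions are equivalent:
\begin{enumerate}
\item[(a)] $\C$ is $n$-abelian.
\item[(b)] In $\C$ and in $\C^{\op}$, all $m$-segments with $1 \leqslant m \leqslant n$ are $m$-kernels.
\item[(c)] In $\C$ and in $\C^{\op}$, all pre-$n$-segments are $n$-kernels.
\end{enumerate}
\end{corollary}

\begin{proof}
A pre-$m$-segment is the same as a projective resolution of length at most $m$ of the module $F = \Coker(X_{1} \to X_{0})$. It is an $m$-segment exactly when $F$ is $m$-spherical. It is an $m$-kernel of a morphism $X_{0} \to Z$ exactly when that morphism induces an embedding $F \to Z$. So (b) and (c) restate (F2$_{c}$) and (F2$_{f}$), respectively, for $\C$ and $\C^{\op}$, and Theorems \ref{theorem.main} and \ref{theorem.second} apply.
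\end{proof}

\end{document}
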